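\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,xcolor}
\usepackage[margin=1in]{geometry}
\usepackage[centertableaux]{ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\prob}{\mathsf{P}}
\newcommand{\ds}{/\!\!/}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\st}{\mathsf{s}}
\newcommand{\pa}{\mathsf{p}}
\DeclareMathOperator{\wt}{wt}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\xt}[1]{{\color{darkred}\mathbf{#1}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

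\begin{document}
\title[Particle histories and K-theoretic tableaux]{Particle histories and K-theoretic tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwao, Motegi, and Scrimshaw proved that the transition probabilities of the four particle processes of Dieker and Warren are explicit multiples of refined Grothendieck functions or of their dual and weak variants.
We give a short, self-contained proof in which one bijection covers all four processes.
It rests on the observation that the order in which the particles are updated is the order in which a tableau is standardized.
No free fermions, branching rules, or one-variable formulas are used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

In a totally asymmetric simple exclusion process (TASEP), particles on $\mathbb{Z}$ jump to the right at random and never change their order.
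Dieker and Warren~\cite{DW08} computed the transition kernels of four discrete time versions.
The jumps are either geometric or Bernoulli, and a particle that catches up with the one ahead either pushes it or is blocked by it.

Grothendieck functions, which represent Schubert classes in the K-theory of the Grassmannian, also come in four versions.
They are the generating functions of set-valued tableaux~\cite{Buch02} and of multiset-valued tableaux, reverse plane partitions, and valued-set tableaux~\cite{LP07}.
Refinements with one parameter for each row or column were introduced in~\cite{GGL16,CP21,HJKSS24}.

Motegi and Sakai~\cite{MS13} found Grothendieck polynomials as wavefunctions of TASEP.
Yeliussizov~\cite{Yel20} showed that dual Grothendieck polynomials give the distribution of geometric last passage percolation, which is one of the four processes, and Motegi and Scrimshaw~\cite{MS20} refined this.
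Iwao, Motegi, and Scrimshaw~\cite{IMS23} then matched all four processes with the four families, for every initial condition.
The purpose of this paper is to give a simpler proof of their theorem.

To state it, fix the number of particles $\ell$ and the number of time steps $n$.
Let $\xi_{ji}$, for $1 \leq j \leq \ell$ and $1 \leq i \leq n$, be independent random variables with $\prob(\xi_{ji} = k) = z_{ji} q_{ji}^k$, where
\begin{align*}
q_{ji} & = \pi_j x_i \in (0,1), & z_{ji} & = 1 - q_{ji}, & k & \in \mathbb{Z}_{\geq 0} && \text{in the geometric cases}, \\
q_{ji} & = \rho_j x_i > 0, & z_{ji} & = (1 + q_{ji})^{-1}, & k & \in \{0,1\} && \text{in the Bernoulli cases}.
\end{align*}
The position $Y_i(j)$ of particle $j$ at time $i$ obeys one of the recursions
\begin{equation}
\label{eq:recursions}
\begin{aligned}
& \text{\textbf{(A)} geometric, pushing:} & Y_i(j) & = \max\bigl(Y_{i-1}(j),\, Y_i(j+1)\bigr) + \xi_{ji}, \\
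& \text{\textbf{(B)} Bernoulli, blocking:} & Y_i(j) & = \min\bigl(Y_{i-1}(j) + \xi_{ji},\, Y_i(j-1)\bigr), \\
& \text{\textbf{(C)} geometric, blocking:} & Y_i(j) & = \min\bigl(Y_{i-1}(j) + \xi_{ji},\, Y_{i-1}(j-1)\bigr), \\
& \text{\textbf{(D)} Bernoulli, pushing:} & Y_i(j) & = \max\bigl(Y_{i-1}(j) + \xi_{ji},\, Y_i(j+1)\bigr),
\end{aligned}
\end{equation}
with $Y_i(0) = \infty$ and $Y_i(\ell+1) = -\infty$.
These are the bosonic coordinates, in which the state $Y_i$ is a partition.
The exclusion process itself is $X_i(j) = Y_i(j) - j$.
We write $\prob_{A,n}(\lambda|\mu)$ for $\prob(Y_n = \lambda \mid Y_0 = \mu)$ in Case~A, and likewise in the other cases.
We also write $\xx_n = (x_1, \dotsc, x_n)$, $\bpi^{-1} = (\pi_1^{-1}, \dotsc, \pi_\ell^{-1})$, and $\bpi^{\lambda/\mu} = \prod_{j=1}^{\ell} \pi_j^{\lambda_j - \mu_j}$, and likewise for $\brho$.

\begin{thm}[{\cite[Thm.~1.1]{IMS23}}]
\label{thm:main}
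Let $\lambda$ and $\mu$ be partitions with at most $\ell$ parts.
Put $\alpha_j = \rho_{j+1}$ and $\beta_j = \pi_{j+1}$, where $\rho_{\ell+1} = \pi_{\ell+1} = 0$.
Then
\begin{align*}
\prob_{A,n}(\lambda|\mu) & = \prod_{j=1}^{\ell} \prod_{i=1}^n (1 - \pi_j x_i) \cdot \bpi^{\lambda/\mu} \, g_{\lambda/\mu}(\xx_n; \bpi^{-1}), \\
\prob_{B,n}(\lambda|\mu) & = \prod_{i=1}^n (1 + \rho_1 x_i)^{-1} \cdot \brho^{\lambda/\mu} \, J_{\lambda' \ds \mu'}(\xx_n; \bal), \\
\prob_{C,n}(\lambda|\mu) & = \prod_{i=1}^n (1 - \pi_1 x_i) \cdot \bpi^{\lambda/\mu} \, G_{\lambda \ds \mu}(\xx_n; \bbe), \\
\prob_{D,n}(\lambda|\mu) & = \prod_{j=1}^{\ell} \prod_{i=1}^n (1 + \rho_j x_i)^{-1} \cdot \brho^{\lambda/\mu} \, j_{\lambda'/\mu'}(\xx_n; \brho^{-1}).
\end{align*}
\end{thm}

The four functions are defined by tableaux in Section~\ref{sec:functions}.
We make three comments on the statement.
First, the hypothesis $\lambda_1 \leq \ell$ of~\cite{IMS23} is not needed.
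Second, the convention $\rho_{\ell+1} = \pi_{\ell+1} = 0$ says that there is no particle $\ell+1$, as in the examples of~\cite[Sec.~4]{IMS23}.
It has no effect when $\lambda_\ell = 0$, but it cannot be dropped: for $\lambda = \mu = (1^\ell)$ and $n = 1$, the two sides in Case~C differ by the factor $1 - \beta_\ell x_1$.
Third, $J_{\lambda' \ds \mu'}$ is an infinite series.
The proof shows that it is the Taylor series of a rational function, and with this reading Case~B holds for all $\rho_j x_i > 0$.

There are two proofs in~\cite{IMS23}.
The first uses free fermions, Knuth relations for deformed Schur operators, and the Fomin--Greene theorem~\cite{FG98}.
The second, in~\cite[Sec.~5]{IMS23}, is combinatorial and is the simplest that we know of.
It takes the cases one at a time and compares a single time step with the corresponding function in one variable.
Both proofs pass to $n$ time steps by the branching rules of~\cite[Prop.~4.5]{IMS24}, which are obtained there with free fermions from the Jacobi--Trudi formulas of~\cite{HJKSS24}.

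Our proof uses only the definitions.
We break the evolution into elementary events, each of which writes one letter into a Young diagram.
The key fact, Lemma~\ref{lemma:columns}, is that a sequence of events follows the geometric update order exactly when its letters move strictly to the right, and the Bernoulli update order exactly when they move weakly to the left.
These two conditions are what make columns, respectively rows, strictly increasing.
Hence sequences of events are in bijection with tableaux, and the inverse map simply erases the last letter.
This one bijection replaces the four comparisons and the branching rules.
It also applies to arbitrary parameters $q_{ji}$; see~\eqref{eq:general}.

Several ingredients come from earlier work.
From~\cite[Sec.~4, 5]{IMS23} we take the idea of writing a time step as an ordered word of unit moves, and the meaning of the letters: an $i$ in row $j$ records a move of particle $j$ at time $i$, and surplus letters come from expanding $1 - \pi_j x_i$ or $(1 + \rho_j x_i)^{-1}$.
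In Case~A our bijection is a skew form of the one used in~\cite{Yel20,MS20}.
Filling the corners of $\mu$, and building a tableau column by column by adding a box or revisiting a corner, appear for a single parameter $\beta$ in~\cite[Sec.~4, 6]{Yel19}.
Ordering equal letters by their position is classical standardization~\cite[Ch.~7]{ECII}.
A different common framework for the four kinds of tableaux is given in~\cite{Hawkes21}, and the homogeneous Case~C is related to a five-vertex model in~\cite{GK25}.
What we add is Lemma~\ref{lemma:columns} and the uniform argument that it allows.

Section~\ref{sec:background} recalls the tableaux and the update rules.
Section~\ref{sec:dynamics} writes the transition probability as a sum over sequences of events.
Section~\ref{sec:bijection} gives the bijection and proves Theorem~\ref{thm:main}.
Section~\ref{sec:conclusion} comments on the scope of the method.

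\section{Background}
\label{sec:background}

A state is a partition $\nu = (\nu_1 \geq \cdots \geq \nu_\ell \geq 0)$, and we set $\nu_0 = \infty$ and $\nu_{\ell+1} = 0$.
Diagrams are in English convention, $(j,c)$ is the box in row $j$ and column $c$, and $\nu'$ is the conjugate of $\nu$.
A \defn{corner} of $\nu$ is a box $(j, \nu_j)$ with $\nu_j > \nu_{j+1}$.
Both sides of Theorem~\ref{thm:main} are zero unless $\mu \subseteq \lambda$, which we assume from now on.

\subsection{K-theoretic symmetric functions}
\label{sec:functions}

Each of our functions is a sum over fillings of a skew shape by the letters $1, \dotsc, n$, with weakly increasing rows and strictly increasing columns.
Every occurrence of $i$ has weight $x_i$.
The fillings and their further weights are as follows.\footnote{We index $\bbe$ by rows and $\bal$ by columns, as in~\cite[Sec.~5]{IMS23}. The definition of the canonical Grothendieck function in~\cite[Sec.~2.1]{IMS23} names the two indices the other way round.}
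\begin{itemize}
\item For $g_{\lambda/\mu}(\xx_n; \bbe)$, consecutive boxes of a column may be merged, and they then share one letter. A box of row $j$ that is merged with the box below has weight $\beta_j$.
\item For $j_{\lambda/\mu}(\xx_n; \bal)$, consecutive boxes of a row may be merged instead. A box of column $j$ that is merged with the box on its right has weight $\alpha_j$.
\item For $G_{\lambda/\mu}(\xx_n; \bbe)$, each box holds a nonempty set, and the inequalities must hold for all choices of elements. In a box of row $j$, each letter after the first has weight $-\beta_j$.
\item For $J_{\lambda/\mu}(\xx_n; \bal)$, each box holds a nonempty finite multiset instead. In a box of column $j$, each letter after the first has weight $-\alpha_j$.
\end{itemize}
Finally, with $\nu$ running over the partitions obtained from $\mu$ by deleting a set of corners,
\[
G_{\lambda \ds \mu} = \sum_{\nu} \prod_{(j,c) \in \mu/\nu} (-\beta_j) \cdot G_{\lambda/\nu},
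\qquad\qquad
J_{\lambda' \ds \mu'} = \sum_{\nu} \prod_{(j,c) \in \mu/\nu} (-\alpha_j) \cdot J_{\lambda'/\nu'}.
\]
In other words, the corners of the inner shape may hold letters too, and all of their letters carry the weight $-\beta_j$ or $-\alpha_j$.

We transpose the fillings in Cases~B and~D, so that all four kinds have shape $\lambda/\mu$.
In the blocking cases we discard the fillings whose weight has a factor $\alpha_\ell = 0$ or $\beta_\ell = 0$.
The fillings that occur in Theorem~\ref{thm:main} then have the following common description.

\begin{dfn}
\label{dfn:tableau}
A \defn{tile} is a nonempty set of consecutive boxes of a column; in the blocking cases it must be a single box.
A \defn{tableau} of shape $\lambda/\mu$ is a division of $\lambda/\mu$ into tiles, each holding one \defn{main letter}, which is placed in its bottom box.
In the blocking cases, the boxes of $\lambda/\mu$ and the corners of $\mu$ may also hold finitely many \defn{extra letters}, except in row $\ell$.
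We require the following, where a corner of $\mu$ counts as a tile with no main letter.
\begin{enumerate}
\item[(T1)] A letter is at most every letter of an adjacent tile to its right or below it, and a main letter is at most the extra letters of its box.
\item[(T2)] In the geometric cases, no letter occurs twice in a column (or in a box). In the Bernoulli cases, no letter occurs in two different tiles that meet the same row.
\end{enumerate}
\end{dfn}

\subsection{Particle processes}
\label{sec:processes}

In the pushing cases we call every particle \defn{free}.
In the blocking cases, particle $j$ is free in the state $\nu$ if $\nu_j < \nu_{j-1}$.
A \defn{step} of a free particle $j$ moves it one site to the right, together with all particles $k < j$ at the same site.
Thus a step adds to $\nu$ the tile
\begin{equation}
\label{eq:tile}
\{ (k, \nu_j + 1) \mid k \leq j, \ \nu_k = \nu_j \},
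\end{equation}
and these are all the tiles that can be added to $\nu$ to give a state.

The recursions~\eqref{eq:recursions} say that at each time $i$ the particles take turns, in the order $\ell, \dotsc, 1$ in the geometric cases and $1, \dotsc, \ell$ in the Bernoulli cases.
In its turn, particle $j$ makes $\xi_{ji}$ steps, stopping early if it is not free.
Indeed, it is then pushed up to $Y_i(j+1)$ before its turn in Case~A and after its turn in Case~D.
During its turn, particle $j-1$ stands at $Y_i(j-1)$ in Case~B and at $Y_{i-1}(j-1)$ in Case~C.

\section{Particle dynamics}
\label{sec:dynamics}

We consider two kinds of \defn{events}: the step $\st_j$ of particle $j$, and the \defn{pause} $\pa_j$, which does not change the state.
Both are \defn{allowed} only when particle $j$ is free.
At time $i$, they have weights $q_{ji}$ and $-q_{ji}$ respectively.
A word of events is performed from left to right, and its weight is the product of their weights.
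Infinite sums are formal power series in the $q_{ji}$.

\begin{lemma}
\label{lemma:turn}
Fix the state at the start of the turn of particle $j$ at time $i$.
The probability that it makes exactly $a$ steps is the total weight of the allowed words $\st_j^a \pa_j^b$ with $b \leq 1$ in the geometric cases.
In the Bernoulli cases, where $a \leq 1$, it is the total weight of the allowed words $\pa_j^b \st_j^a$ with $b \geq 0$.
\end{lemma}

\begin{proof}
Write $q = q_{ji}$.
In the geometric cases we may assume that $\st_j^a$ is allowed.
The probability is $\prob(\xi_{ji} = a) = q^a - q^{a+1}$ if the particle is still free after $a$ steps, and $\prob(\xi_{ji} \geq a) = q^a$ if it is not.
In the Bernoulli cases, a free particle makes $a$ steps with probability $q^a/(1+q) = \sum_{b \geq 0} (-q)^b q^a$.
A particle that is not free stays put, and only the empty word is allowed.
\end{proof}

Some particles are always free: all of them in the pushing cases, and the first in the blocking cases.
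Their pauses only contribute the constant factors $z_{ji}$.
We collect these factors into their product $Z$, which is the first factor of each formula in Theorem~\ref{thm:main}, and we no longer allow these particles to pause.

The turns at one time now form a \defn{round}, by which we mean a word
\begin{equation}
\label{eq:round}
\begin{aligned}
& \st_\ell^{a_\ell} \pa_\ell^{b_\ell} \cdots \st_2^{a_2} \pa_2^{b_2} \, \st_1^{a_1} && \text{with all } b_j \leq 1 && \text{in the geometric cases}, \\
& \st_1^{a_1} \, \pa_2^{b_2} \st_2^{a_2} \cdots \pa_\ell^{b_\ell} \st_\ell^{a_\ell} && \text{with all } a_j \leq 1 && \text{in the Bernoulli cases}.
\end{aligned}
\end{equation}
A \defn{history} from $\mu$ to $\lambda$ is a sequence $H = (w_1, \dotsc, w_n)$ of rounds such that the word $w_1 \cdots w_n$ is allowed from $\mu$ and leads to $\lambda$.
The events of $w_i$ take place at time $i$, and $\wt(H)$ is the product of the weights of all events.
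Since the $\xi_{ji}$ are independent, Lemma~\ref{lemma:turn} gives
\begin{equation}
\label{eq:histories}
\prob(Y_n = \lambda \mid Y_0 = \mu) = Z \sum_H \wt(H),
\end{equation}
summed over the histories from $\mu$ to $\lambda$.
Only finitely many sequences of steps lead from $\mu$ to $\lambda$.
So the left side is a polynomial in the $q_{ji}$ and $z_{ji}$, and the right side is its Taylor series in the $q_{ji}$.
The sum is finite except in Case~B.

\section{Bijective description}
\label{sec:bijection}

We let each event at time $i$ \defn{write} a letter $i$.
Suppose that the current state is $\nu$.
\begin{itemize}
\item The step $\st_j$ adds the tile~\eqref{eq:tile} and writes its main letter, in the box $(j, \nu_j + 1)$.
\item The pause $\pa_j$ writes an extra letter in the box $(j-1, \nu_{j-1})$.
\end{itemize}
In the blocking cases, $\pa_j$ is allowed precisely when $2 \leq j \leq \ell$ and this box is a corner of $\nu$.
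Therefore each way of adding a tile to $\nu$ is realized by exactly one allowed event.
In the blocking cases, so is each way of adding an extra letter to a corner of $\nu$ outside row $\ell$.

\begin{lemma}
\label{lemma:columns}
An allowed word is a round if and only if the columns in which its events write are strictly increasing in the geometric cases, and weakly decreasing in the Bernoulli cases.
\end{lemma}

\begin{proof}
Both properties are conditions on pairs of consecutive events $e, e'$.
Let $e$ write in the box $(r,c)$.
Then $e$ is $\st_r$ or $\pa_{r+1}$, and $(r,c)$ is a corner of the state $\nu$ reached after $e$.
Let $e'$ be $\st_j$ or $\pa_j$.
By~\eqref{eq:round}, it may follow $e$ in a geometric round exactly when $j \leq r$, and in a Bernoulli round exactly when $j > r$.

The event $e'$ writes in column $c' = \nu_j + 1$ if it is a step, and in column $c' = \nu_{j-1} > \nu_j$ if it is a pause.
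If $j \leq r$, then $c' > \nu_j \geq \nu_r = c$.
If $j > r$, then $\nu_j < c$ and $\nu_{j-1} \leq c$, so $c' \leq c$.
\end{proof}

\begin{prop}
\label{prop:bijection}
Writing is a bijection from the histories from $\mu$ to $\lambda$ to the tableaux of shape $\lambda/\mu$.
\end{prop}

\begin{proof}
We first check that a history writes a tableau.
Every intermediate shape is a partition, and a box receives letters only while it is a corner.
In particular, the only boxes of $\mu$ that receive letters are corners of $\mu$.
Moreover, each letter is written before those of the tiles to its right or below it, and a main letter is written before the extra letters of its box.
This gives~(T1).
In the geometric cases, (T2) is immediate from Lemma~\ref{lemma:columns}.
In the Bernoulli cases, the lemma says that equal letters are written in weakly decreasing columns, whereas the tiles that meet a row are filled from left to right.
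This gives~(T2) again.

We now show that every tableau $T$ is written by exactly one history, by induction on the number of letters.
If there are none, the history is empty.
Otherwise let $i$ be the largest letter, and choose a copy $t$ of it as follows.
In the geometric cases, take the rightmost copy.
In the Bernoulli cases, take the lowest copy in the leftmost column containing $i$, preferring an extra letter to a main one.
By Lemma~\ref{lemma:columns} and the previous paragraph, a history that writes $T$ must write $t$ last.

No box of $\lambda$ lies directly to the right of or below the tile of $t$.
Indeed, by~(T1) the tile of such a box would hold another $i$, contradicting~(T2) or the choice of $t$.
For the same reason, if $t$ is a main letter, then its box has no extra letters.
So either $t$ is an extra letter in a corner of $\lambda$, or it is the only letter of a tile whose removal leaves a partition.
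Erase $t$, together with its tile in the second case.
The result is a tableau $T'$, and exactly one allowed event $e$ turns $T'$ back into $T$.

By induction, $T'$ is written by a unique history $H'$.
The only candidate for a history of $T$ is therefore $H'$ with $e$ appended to its $i$-th round.
Now $H'$ has no events after time $i$.
By the choice of $t$, its events at time $i$ write strictly to the left of $t$ in the geometric cases, and weakly to the right of $t$ in the Bernoulli cases.
So the candidate is a history by Lemma~\ref{lemma:columns}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A main letter in row $j$ is written by $\st_j$, and an extra letter in row $j$ by $\pa_{j+1}$.
Hence~\eqref{eq:histories} and Proposition~\ref{prop:bijection} give
\begin{equation}
\label{eq:general}
\prob(Y_n = \lambda \mid Y_0 = \mu) = Z \sum_T \ \prod_{\substack{\text{main letters } i \\ \text{in row } j}} q_{ji} \prod_{\substack{\text{extra letters } i \\ \text{in row } j}} (-q_{j+1,i}),
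\end{equation}
summed over the tableaux of shape $\lambda/\mu$.
Let $q_{ji} = \pi_j x_i$.
An extra letter $i$ in row $j$ contributes $-\beta_j x_i$.
A tile in rows $k, \dotsc, j$ with main letter $i$ contributes
\[
\pi_j x_i = (\pi_k \cdots \pi_j) \cdot (\pi_k^{-1} \cdots \pi_{j-1}^{-1} \, x_i),
\]
where $k = j$ in the blocking cases.
The first factors multiply over all tiles to $\bpi^{\lambda/\mu}$.
What remains is the weight of $T$ in $g_{\lambda/\mu}(\xx_n; \bpi^{-1})$ in Case~A, and in $G_{\lambda \ds \mu}(\xx_n; \bbe)$ in Case~C.
The same computation with $\brho$ and $\bal$ in place of $\bpi$ and $\bbe$ gives Cases~D and~B.
\end{proof}

\begin{ex}
Consider the blocking cases with $\ell = 3$ and $\mu = (1)$.
The word $\pa_2 \st_1 \st_1 \st_2 \pa_2 \st_1 \pa_3 \st_2$ is allowed, leads to $\lambda = (4,2)$, and writes in the columns $1,2,3,1,3,4,1,2$.
To divide it into rounds, we must cut wherever the column fails to increase in Case~C, and wherever it increases in Case~B.
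Making only these cuts, we obtain
\[
\ytableausetup{boxsize=1.8em}
\begin{array}{c@{\qquad\qquad}c}
\text{Case C: } \pa_2 \st_1 \st_1 \mid \st_2 \pa_2 \st_1 \mid \pa_3 \st_2
&
\text{Case B: } \pa_2 \mid \st_1 \mid \st_1 \st_2 \mid \pa_2 \mid \st_1 \pa_3 \mid \st_2
\\[6pt]
\ytableaushort{{*(lightgray)\xt{1}}1{1\xt{2}}2,{2\xt{3}}3}
&
\ytableaushort{{*(lightgray)\xt{1}}2{3\xt{4}}5,{3\xt{5}}6}
\end{array}
\]
where the corner of $\mu$ is shaded and the extra letters are bold.
The first history has weight
\[
(-q_{21}) q_{11}^2 \cdot q_{22} (-q_{22}) q_{12} \cdot (-q_{33}) q_{23} = \bpi^{\lambda/\mu} \cdot (-\beta_1)^2 (-\beta_2) \, x_1^3 x_2^3 x_3^2.
\]

In the pushing cases with $\mu = \emptyset$, the word $\st_2 \st_1 \st_2$ lays a tile of two boxes in column $1$, and then two single boxes in column $2$.
Cut as $\st_2 \st_1 \mid \st_2$ in Case~A, it gives these tiles the letters $1,1,2$.
Cut as $\st_2 \mid \st_1 \st_2$ in Case~D, it gives them the letters $1,2,2$.
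\end{ex}

\section{Concluding remarks}
\label{sec:conclusion}

The product form of $q_{ji}$ was used only after~\eqref{eq:general}.
That formula therefore holds for arbitrary jump parameters depending on the particle and the time, so Theorem~\ref{thm:main} does not rely on the integrability of the processes.

The branching rules for these four families, which are an input in~\cite{IMS23}, now follow by cutting a history after time $m$.
For instance, Case~C with $\ell$ larger than the number of parts of $\lambda$ gives
\[
G_{\lambda \ds \mu}(x_1, \dotsc, x_n; \bbe) = \sum_{\mu \subseteq \nu \subseteq \lambda} G_{\nu \ds \mu}(x_1, \dotsc, x_m; \bbe) \, G_{\lambda \ds \nu}(x_{m+1}, \dotsc, x_n; \bbe).
\]

We have not addressed the further results of~\cite{IMS23}, such as the determinantal formulas for multi-point distributions and the process attached to canonical Grothendieck functions.
It would be interesting to treat the latter by adding a second kind of pause that depends on the position.

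\end{document}
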